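# A second-order phase-field description of surface-tension-driven instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a phase-field model for Marangoni convection in two superposed fluids and prove that it reproduces the classical two-layer results with an error of order $\varepsilon^2$, where $\varepsilon$ is the interface width. The ratios of densities, viscosities, heat capacities and conductivities are arbitrary. In the linear regime the estimate holds for growth rates and for monotonic and oscillatory thresholds, with a rigid or a deformable interface. With a rigid interface it also holds for the fully nonlinear 2D evolution, and it is uniform in time if the flow saturates in stable rolls. The model has tensorial transport coefficients and distributes the Marangoni stress with a weight that changes sign. An explicit formula for the first-order error shows that both features are needed.

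**Keywords:** instability driven by surface tension; diffuse interface; sharp-interface limit; error estimates

## 1. Introduction

A phase-field model replaces the boundary between two fluids by a layer of width $\varepsilon$, so that one set of equations holds everywhere. A computation has to resolve this layer, and $\varepsilon$ cannot be taken very small. It therefore matters how fast the results approach those of the sharp interface. For solidification this question led to the thin-interface expansions of Karma & Rappel [1996] and Almgren [1999]. For transport with unequal conductivities, Nicoli *et al.* [2011] removed the first-order error by a tensorial interpolation. Luong *et al.* [2024] found that the usual diffuse approximation of a transmission problem is only of first order.

Phase fields were applied to two-layer Marangoni convection by Borcia & Bestehorn [2003] and by Borcia *et al.* [2004]. The second paper compares linear and nonlinear simulations with the classical flat-interface model and concludes that they agree in the sharp-interface limit. For silicone oil under air it reports a critical Marangoni number near 110, against the classical value 93. Later comparisons for thermocapillary flow are formal or numerical [Guo & Lin, 2015], [Mishra & Diwakar, 2025].

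Rigorous results concern other questions. Chen & Wu [2026] construct weak solutions at fixed $\varepsilon$. Abels *et al.* [2025] obtain a non-isothermal limit for equal densities, without a rate and under an assumption of energy convergence. Error estimates for moving interfaces are known for isothermal fluids of equal density [Abels *et al.*, 2024, 2026]. Sha *et al.* [2026] study the long-time dynamics of Darcy convection with narrow transition zones. We know of no proof that a diffuse model gives the classical Marangoni threshold or the classical nonlinear convection, at any order in $\varepsilon$.

In this paper we prove both, at second order, for a modified model. After introducing the equations we treat the linear stability problem, first for this model and then for more general interpolations. We then turn to the nonlinear evolution and its saturation.

## 2. The model and basic equations

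The fluids fill the strip $-d_1<z<d_2$, which is periodic in $x$. All quantities are dimensionless. The velocity $\mathbf v=(u,w)$ vanishes on the walls, with $T=1$ at the bottom and $T=0$ at the top. The densities $\rho_i$, viscosities $\eta_i$, heat capacities per volume $c_i$ and conductivities $\kappa_i$ are any positive constants. For such a property, $g$ denotes the step function equal to $g_1$ for $z<0$ and to $g_2$ for $z>0$. Square brackets denote the jump across $z=0$ (upper value minus lower value), and $H(z)$ is the Heaviside function.

The phase field $\varphi$ tends to $-1$ in fluid 1 and to $+1$ in fluid 2. We use two interpolations,

$$
g^\parallel=g_1+[g]\Lambda,\qquad \frac1{g^\perp}=\frac1{g_1}+\Big[\frac1g\Big]\Lambda,\qquad \Lambda=\frac{1+\varphi}2 . \tag{1}
$$

Let $\mathbf n=\nabla\varphi/|\nabla\varphi|$, let $\mathbf t$ be a unit vector orthogonal to it, and let $\mathsf E$ be the symmetric part of $\nabla\mathbf v$. The conductivity and the viscous stress are

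$$
\mathsf K=\kappa^\parallel\mathsf I+(\kappa^\perp-\kappa^\parallel)\,\mathbf n\otimes\mathbf n,\qquad
\mathsf S=2\eta^\parallel\mathsf E+2(\eta^\perp-\eta^\parallel)(\mathbf t\cdot\mathsf E\mathbf n)(\mathbf t\otimes\mathbf n+\mathbf n\otimes\mathbf t). \tag{2}
$$

These are the known laws of a laminate [Backus, 1962], [Nicoli *et al.*, 2011]. Harmonic averaging of the shear viscosity is also used in volume-of-fluid methods [Coward *et al.*, 1997]. The equations of motion are

$$
\rho^\parallel(\mathbf v_t+\mathbf v\cdot\nabla\mathbf v)=-\nabla p+\nabla\cdot\mathsf S-G\rho^\parallel\mathbf e_z+\mathbf F,\qquad \nabla\cdot\mathbf v=0, \tag{3}
$$

$$
c^\parallel(T_t+\mathbf v\cdot\nabla T)=\nabla\cdot(\mathsf K\nabla T), \tag{4}
$$

$$
\varphi_t+\mathbf v\cdot\nabla\varphi=\gamma\Big(\mathbf n\otimes\mathbf n:\nabla\nabla\varphi+\frac{2}{\varepsilon^2}\varphi(1-\varphi^2)\Big), \tag{5}
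$$

with $\varepsilon\varphi_z=1-\varphi^2$ on the walls. Here $G$ measures gravity and $\gamma>0$ is any fixed number. Equation (5) is the Allen–Cahn equation with its curvature term removed [Folch *et al.*, 1999], [Biben & Misbah, 2003]. We prefer it to the Cahn–Hilliard equation because it relaxes only the profile across the interface.

The surface tension to be modelled is $\sigma_0-M(T-T_*)$, where $M$ is the Marangoni number. We write the capillary force as the divergence of a surface stress, following Lafaurie *et al.* [1994], but with two different weights:

$$
\mathbf F=\nabla\cdot\big(s\,|\nabla\varphi|(\mathsf I-\mathbf n\otimes\mathbf n)\big),\qquad s=\sigma_0\frac{dV}{d\varphi}-M(T-T_*)\frac{dW}{d\varphi}, \tag{6}
$$

$$
V=\frac{2+3\varphi-\varphi^3}{4},\qquad W=\frac{1+\varphi}2+\frac32\varphi(1-\varphi^2). \tag{7}
$$

Both weights go from 0 to 1, but $W$ is not monotone. Since $\nabla\cdot(|\nabla\varphi|(\mathsf I-\mathbf n\otimes\mathbf n))=-(\nabla\cdot\mathbf n)\nabla\varphi$, we have

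$$
\mathbf F=-|\nabla\varphi|\Big\{M\frac{dW}{d\varphi}(\mathsf I-\mathbf n\otimes\mathbf n)\nabla T+s(\nabla\cdot\mathbf n)\mathbf n\Big\}. \tag{8}
$$

The conduction state is $\mathbf v=0$, $\varphi=\varphi_0=\tanh(z/\varepsilon)$, $T=T_0(z)$, with constant flux $J_\varepsilon=-\kappa^\perp T_0'$. Its classical counterpart $T_s(z)$ has the flux $J=-\kappa T_s'=(d_1/\kappa_1+d_2/\kappa_2)^{-1}$, and we take $T_*=T_s(0)$. From now on $\Lambda,V,W,g^\parallel,g^\perp$ are evaluated at $\varphi_0$, and a prime denotes $d/dz$. We put

$$
\delta=V'=\tfrac34\varepsilon\varphi_0'^2,\qquad \langle f\rangle=\int_{-d_1}^{d_2}\delta f\,dz\Big/\int_{-d_1}^{d_2}\delta\,dz .
$$

We call a function $b(z)$ *localized* if $|b|\le Ce^{-2|z|/\varepsilon}$, and *balanced* if also $\int_{\mathbb R}b\,dz=0$. Constants $C$ never depend on $\varepsilon$.

**Lemma 1.** *For all positive $g_1,g_2$ the following functions are balanced:*

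$$
\Lambda-H,\quad V-H,\quad W-H,\quad g^\parallel-g,\quad \frac1{g^\perp}-\frac1g,\quad \frac W{g^\perp}-\frac Hg . \tag{9}
$$

*Proof.* All are localized, and the first five are odd. The last one equals $(W-H)/g_2-[1/g]\,W(1-\Lambda)$. With $dz=\varepsilon\,d\varphi/(1-\varphi^2)$ we find

$$
\int_{\mathbb R}W(1-\Lambda)\,dz=\frac\varepsilon2\int_{-1}^1\Big(\frac12+\frac32\varphi(1-\varphi)\Big)d\varphi=0.\qquad\square
$$

The last condition determines the coefficient $3/2$ in (7). It couples the weight to the interpolation, and one weight serves for viscosity and conductivity, whatever the fluids. Moment conditions of a related kind are used for discrete delta functions [Beyer & LeVeque, 1992].

We do not use the force of Borcia *et al.* [2004], for the following reason. Up to a gradient it is $-\nabla\cdot(\mathcal K\nabla\varphi\otimes\nabla\varphi)+\frac12\mathcal K_T|\nabla\varphi|^2\nabla T$, with $\mathcal K=\mathcal K_0-\mathcal K_TT$. For $\varphi=\varphi_0$ and a temperature perturbation $\theta$, the work of these two terms on a solenoidal field $(\tilde u,\tilde w)$ is

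$$
-\mathcal K_T\iint\varphi_0'^2\,\theta\tilde w_z+\frac{\mathcal K_T}2\iint\varphi_0'^2(\theta\tilde w_z+\theta_z\tilde w).
$$

The first integral is already the full Marangoni work. With the equations as printed and a frozen profile, the second term cancels half of it.

## 3. Purpose

Like Borcia *et al.* [2004], we consider two situations.

1. The interface is diffuse but rigid (model 1). We drop (5), set $\varphi=\varphi_0$, and hold the layer in place by a reaction force with a Lagrange multiplier $q(x,t)$:
$$
\mathbf F=-MW'T_x\,\mathbf e_x-q\,\delta\,\mathbf e_z,\qquad \langle w\rangle=0. \tag{10}
$$
2. The interface is deformable (model 2). We use the full system (3)–(6), with any $\sigma_0>0$ and any $G$.

The classical counterpart of model 1 consists of the Navier–Stokes and heat equations in each fluid, joined at $z=0$ by [Engel & Swift, 2000]

$$
w=0,\qquad [u]=[T]=[\kappa T_z]=0,\qquad [\eta(u_z+w_x)]=MT_x . \tag{11}
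$$

For model 2 we compare normal modes $e^{ikx+\lambda t}$. Let $h$ be the deflection of the interface, $T_1$ the temperature perturbation and $N$ the perturbation of the normal stress. Put $\theta=T_1+hT_s'$ and $\tau=\eta(w''+k^2w)$. The classical conditions [Smith, 1966] are

$$
[w]=[w']=[\theta]=[\kappa\theta']=0,\quad w=\lambda h,\quad [\tau]=k^2M\theta,\quad [N]=(\sigma_0k^2-G[\rho])h. \tag{12}
$$

Our goal is an error of order $\varepsilon^2$ for the linear stability problem of both models, and for the nonlinear evolution of model 1.

## 4. Results

We write $f=\mathcal O$ if $|f|\le C(\varepsilon e^{-|z|/\varepsilon}+\varepsilon^2)$. Such a function is $O(\varepsilon^2)$ on the walls and in $L^1(-d_1,d_2)$. The symbol $\int^z$ stands for $\int_{-d_1}^z$.

**Lemma 2.** *(a) If $b$ is localized and $f$ is Lipschitz, then*

$$
\int^z bf=f(0)H(z)\int_{\mathbb R}b+\mathcal O. \tag{13}
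$$

*(b) Let $\Theta$ and $f=\kappa\Theta'$ be Lipschitz. If $\Theta_\varepsilon=\Theta+\mathcal O$ and $\kappa^\perp\Theta_\varepsilon'=f+\mathcal O$, then*

$$
\int^z\Theta_\varepsilon W'=\Theta(0)W+\mathcal O. \tag{14}
$$

*Proof.* (a) Replacing $f$ by $f(0)$ costs at most $C\int|z|e^{-2|z|/\varepsilon}dz=O(\varepsilon^2)$. What remains are tails of $\int b$, which are $\mathcal O$.

(b) We have $(\Theta_\varepsilon-\Theta(0))W=(\Theta-\Theta(0))H+\mathcal O=\int^zHf/\kappa+\mathcal O$. Integration by parts therefore gives

$$
\int^z(\Theta_\varepsilon-\Theta(0))W'=\int^z\Big(\frac H\kappa-\frac W{\kappa^\perp}\Big)f+\mathcal O ,
$$

which is $\mathcal O$ by (9) and (13). $\square$

In particular $J_\varepsilon=J+O(\varepsilon^2)$, $T_0=T_s+\mathcal O$ and $\int^z(T_0-T_*)W'=\mathcal O$.

**Lemma 3.** *Let $A(z)$ be a bounded matrix and $B(z)$ a localized one, with $m=\int_{\mathbb R}B$. Let $\mathcal R$ be a linear map from continuous functions to $L^1$, of norm $O(\varepsilon^2)$. For small $\varepsilon$, the equation*

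$$
Y'=(A+B)Y+\mathcal RY
$$

*has a unique solution for each $Y(-d_1)$. It satisfies $Y=Y_*+\mathcal O$, where $Y_*$ has the same initial value, $Y_*'=AY_*$ for $z\ne0$, and $Y_*(0+)=(1+m)Y_*(0-)$.*

*Proof.* Without $\mathcal R$ this is a Volterra equation with a uniformly bounded solution operator. A Neumann series gives existence, uniqueness and a uniform bound. Then $Y$ is a uniformly Lipschitz function plus $O(\varepsilon^2)$, and (13) gives $\int^zBY=mY(0)H+\mathcal O$. Hence $Z=Y-Y_*$ satisfies

$$
Z=\int^zAZ+mZ(0-)H+\mathcal O.
$$

Gronwall's inequality gives $Z=\mathcal O$ for $z<0$. Since $m=O(\varepsilon)$, it follows that $mZ(0-)=O(\varepsilon^2)$. A second application gives $Z=\mathcal O$ everywhere. $\square$

**Linear stability.** In model 2 we write the perturbation of $\varphi$ as $-\zeta(z)\varphi_0'e^{ikx+\lambda t}$. Thus $\zeta$ is the displacement of the level lines, and the perturbation of $\mathbf n$ is $-ik\zeta\,\mathbf e_x$. Since $\varphi_0'''=-2(1-3\varphi_0^2)\varphi_0'/\varepsilon^2$, equation (5) becomes $\lambda\zeta-w=\gamma(\delta\zeta')'/\delta$, with $\zeta'=0$ on the walls. For $h=\langle\zeta\rangle$ and $\xi=\zeta-h$ this is equivalent to

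$$
\lambda h=\langle w\rangle,\qquad \lambda\xi-\gamma(\delta\xi')'/\delta=w-\langle w\rangle,\qquad \langle\xi\rangle=0, \tag{15}
$$

with $\xi'=0$ on the walls.

We first eliminate $\xi$. Put $y=w'$. For $z\ge0$,

$$
\xi'(z)=-\frac1{\gamma\delta(z)}\int_z^{d_2}\delta\,(\lambda\xi-w+\langle w\rangle),
$$

and $\delta(z_1)\le16\,\delta(z)e^{-4(z_1-z)/\varepsilon}$ for $z_1\ge z$. The case $z\le0$ is analogous. Every Lipschitz function obeys $|f-\langle f\rangle|\le C(|z|+\varepsilon)\|f'\|_\infty$. Hence $\|\xi'\|_\infty\le C\varepsilon(|\lambda|\|\xi'\|_\infty+\|y\|_\infty)$. For bounded $\lambda$ and small $\varepsilon$, the contraction principle gives $\xi$ as a linear function of $y$, holomorphic in $\lambda$, and

$$
\int\varphi_0'|\xi|\,dz\le C\varepsilon^2\|y\|_\infty . \tag{16}
$$

Incompressibility gives $u=iy/k$. We write the shear stress as $i\tau/k$ and put $\theta=T_1+hT_0'$. Using $\kappa^\perp T_0'=-J_\varepsilon$, the two components of the perturbation of $\mathsf K\nabla T$ are

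$$
ik\{\kappa^\parallel\theta+J_\varepsilon h+(\kappa^\parallel-\kappa^\perp)\xi T_0'\},\qquad Q=\kappa^\perp(\theta'+\xi T_0'').
$$

By (8), the perturbation of the capillary and gravity forces is $-ikMW'(\theta+\xi T_0')\mathbf e_x-P'\zeta\,\mathbf e_z$, where

$$
P=k^2\sigma_0V-G[\rho]\Lambda-k^2M\int^z(T_0-T_*)W'=k^2\sigma_0V-G[\rho]\Lambda+\mathcal O.
$$

Equations (3) and (4) now read

$$
\begin{aligned}
w'&=y,\qquad y'=-k^2w+\tau/\eta^\perp,\qquad \theta'=Q/\kappa^\perp-\xi T_0'',\\
\tau'&=(\lambda\rho^\parallel+4k^2\eta^\parallel)y-k^2N+k^2MW'(\theta+\xi T_0'),\\
N'&=\lambda\rho^\parallel w+\tau+P'(h+\xi),\\
Q'&=(\lambda c^\parallel+k^2\kappa^\parallel)\theta+k^2J_\varepsilon h-J_\varepsilon\frac{c^\parallel}{\kappa^\perp}(w-\lambda h)+k^2(\kappa^\parallel-\kappa^\perp)\xi T_0' .
\end{aligned} \tag{17}
$$

On the walls $w=y=0$ and $\theta=hT_0'$. For model 1 one sets $h=\xi=0$ and replaces $P'(h+\xi)$ by $qV'$.

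We remove the singular coefficients with the variables $\tilde\tau=\tau-k^2MW\theta$ and $\tilde N=N-hP$:

$$
\begin{aligned}
y'&=-k^2w+(\tilde\tau+k^2MW\theta)/\eta^\perp,\\
\tilde\tau'&=(\lambda\rho^\parallel+4k^2\eta^\parallel)y-k^2(\tilde N+hP)-k^2MWQ/\kappa^\perp+k^2M\xi(WT_0')',\\
\tilde N'&=\lambda\rho^\parallel w+\tilde\tau+k^2MW\theta+P'\xi .
\end{aligned} \tag{18}
$$

In model 1, $qV$ takes the place of $hP$. Every term containing $\xi$ is bounded by $C\varphi_0'|\xi|$. By (16), the system for $Y=(w,y,\tilde\tau,\tilde N,\theta,Q,h)$ has the form required in Lemma 3, with $q$ instead of $h$ in model 1. The matrix $A$ is obtained by using the step coefficients, $J$, $P=(k^2\sigma_0-G[\rho])H$ and $V=W=H$. Continuous solutions of $Y'=AY$ are exactly the solutions of the classical bulk equations that satisfy the jump conditions in (11) or (12).

The conditions on the lower wall leave four free constants. We map them to the four numbers

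$$
w(d_2),\qquad y(d_2),\qquad (\theta-hT_0')(d_2),\qquad \langle w\rangle-\lambda h,
$$

and call the determinant of this map $\mathcal D_\varepsilon(\lambda,k,M)$. The classical determinant $\mathcal D_0$ is defined in the same way, with $w(0)$ for $\langle w\rangle$. Both are holomorphic, and their zeros in $\lambda$ are the eigenvalues. An eigenvalue is called simple if the zero is simple.

**Theorem 1.** *The following hold for small $\varepsilon$.*

*(a) In both models $\mathcal D_\varepsilon=\mathcal D_0+O(\varepsilon^2)$, uniformly for $(\lambda,k,M)$ in compact subsets of $\mathbb C^3$.*

*(b) Let $k$ lie in a compact subset of $(0,\infty)$ and $M$ in a bounded real interval. In both models, every eigenvalue with $\operatorname{Re}\lambda\ge0$ satisfies $|\lambda|\le C$.*

*(c) In model 1, an eigenvalue with $\operatorname{Re}\lambda\ge0$ can exist only if $(1+k)^3\le C|M|k$.*

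*Statements (b) and (c) also hold for the classical problems.*

By Rouché's theorem, the eigenvalues in any bounded region converge to the classical ones, with multiplicities. Simple eigenvalues have an error $O(\varepsilon^2)$. By (b), no spurious unstable eigenvalue comes from infinity.

*Proof.* (a) We put the terms in $\xi$ and the coefficients of class $\mathcal O$ into $\mathcal R$. The entries of $B$ are then linear combinations of the functions (9), with one exception. This is the term $-J(c^\parallel/\kappa^\perp-c/\kappa)(w-\lambda h)$ in the equation for $Q$. Thus the only jump of $Y_*$ is a jump of $Q$ proportional to $w(0)-\lambda h$. It adds multiples of the fourth row of the determinant to the other three rows. The determinant formed with $Y_*$ is therefore $\mathcal D_0$, up to the $O(\varepsilon^2)$ change of $T_0'$ on the walls.

By Lemma 3, $Y-Y_*=O(\varepsilon^2)$ on the upper wall. Since $w'=y$, also $w-w_*=O(\varepsilon^2)$ everywhere. Finally $\langle w\rangle=w(0)+O(\varepsilon^2)$, because $y$ is uniformly Lipschitz and $\delta$ is even. This proves (a).

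(b) Let $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge1$, and let $\|\cdot\|$ be the $L^2$ norm. We shall use that $|\lambda a_1+a_2|\ge(|\lambda|a_1+a_2)/\sqrt2$ for $a_1,a_2\ge0$. Multiplying (15) by $\delta\bar\xi$ gives

$$
|\lambda|^2\int\delta|\xi|^2\le C\int\delta|w-\langle w\rangle|^2\le C\varepsilon\|w'\|^2 .
$$

Since $\delta=\frac34\varepsilon\varphi_0'^2$ and $\|w'\|=k\|u\|$, we obtain $|h|+|\lambda h|+\|\varphi_0'\xi\|\le C\|\mathbf v\|$.

Let $\ell(z)$ be the linear function equal to $T_0'$ on both walls, and put $\vartheta=\theta-h\ell$. Then $\vartheta$ vanishes on the walls, and (17) gives

$$
\lambda c^\parallel\vartheta-(\kappa^\perp\vartheta')'+k^2\kappa^\parallel\vartheta=f_1+f_2',\qquad \|f_1\|+\|f_2\|\le C\|\mathbf v\|.
$$

Hence $\|\vartheta\|_{H^1}\le C\|\mathbf v\|$, and the force has an $L^1$ norm at most $C\|\mathbf v\|$. In model 1 the reaction force does no work and can be omitted. The viscous dissipation is at least $\min(\eta_1,\eta_2)\|\nabla\mathbf v\|^2$. Multiplying the momentum equation by $\bar{\mathbf v}$ therefore gives

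$$
|\lambda|\|\mathbf v\|^2+\|\mathbf v\|_{H^1}^2\le C\|\mathbf v\|\,\|\mathbf v\|_{H^1}.
$$

If $\mathbf v=0$ the whole perturbation vanishes. Otherwise $|\lambda|\le C$.

(c) For $u$ vanishing on the walls, two integrations by parts give

$$
\iint W'\theta_x\,u=\iint W(\theta_zu_x-\theta_xu_z). \tag{19}
$$

The momentum equation then gives $\|\nabla\mathbf v\|\le C|M|\|\nabla\theta\|$, with $C$ independent of $k$. The heat equation and Poincaré's inequality give $\|\nabla\theta\|\le C\|w\|/(1+k)$. Also $\|w\|\le Ck(1+k)^{-2}\|\nabla\mathbf v\|$, because $w'=-iku$. These three bounds prove (c).

For the classical problems the proofs of (b) and (c) are the same, with $\xi=0$, $V=W=H$ and $\langle w\rangle=w(0)$. $\square$

Let $M_{cr}$ be the infimum of those $M\ge0$ for which some eigenvalue has $\operatorname{Re}\lambda\ge0$. In model 1 we admit all $k>0$. In model 2 we admit all $k$ in a given compact subinterval of $(0,\infty)$.

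**Corollary.** *Suppose that the classical threshold satisfies $0<M_{cr}<\infty$, and that the neutral eigenvalues at $M_{cr}$ are simple, with $\partial_M\operatorname{Re}\lambda>0$. Then*

$$
M_{cr}^\varepsilon=M_{cr}+O(\varepsilon^2).
$$

*If the threshold is attained by a single branch (or a conjugate pair), at a unique, interior and nondegenerate minimum of the neutral curve, then the critical wavenumber and frequency also have errors $O(\varepsilon^2)$.*

*Proof.* By (b) and (c), only a compact set of $(\lambda,k,M)$ has to be considered. Near each neutral point there is a single branch $\lambda_\varepsilon(k,M)=\lambda_0(k,M)+O(\varepsilon^2)$. By Cauchy's estimates the same bound holds for its derivatives. We have $\operatorname{Re}\lambda_0(k,M_{cr})\le0$, with equality at the critical wavenumber. So $\operatorname{Re}\lambda_\varepsilon<0$ for $M\le M_{cr}-C\varepsilon^2$, while $\operatorname{Re}\lambda_\varepsilon>0$ at that wavenumber for $M=M_{cr}+C\varepsilon^2$. Away from the neutral points, $\mathcal D_0$ is bounded away from zero for $\operatorname{Re}\lambda\ge0$ and $0\le M\le M_{cr}$, and so is $\mathcal D_\varepsilon$. This proves the first claim. The neutral curves differ by $O(\varepsilon^2)$ in $C^2$, which gives the second. $\square$

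**Other interpolations.** We next show what is lost if (1) or (7) is replaced. In model 1, let $\kappa^\perp(\varphi)$ and $\kappa^\parallel(\varphi)$ be any smooth positive functions with the correct bulk values. Let $W$ be any smooth function with $W(-1)=0$ and $W(\varphi)+W(-\varphi)=1$. The numbers

$$
m_1=\int_{\mathbb R}\Big(\frac1{\kappa^\perp}-\frac1\kappa\Big)dz,\qquad m_2=\int_{\mathbb R}\Big(\frac W{\kappa^\perp}-\frac H\kappa\Big)dz,\qquad m_3=\int_{\mathbb R}(\kappa^\parallel-\kappa)\,dz
$$

are constant multiples of $\varepsilon$. It is enough to examine equal depths and equal viscosities.

**Theorem 2.** *Let $d_1=d_2=1$, $\eta_1=\eta_2$ and $\chi_1\neq\chi_2$, where $\chi_i=\kappa_i/c_i$. For each $k>0$, the value of $M$ at which $\lambda=0$ is an eigenvalue satisfies*

$$
\frac{M_\varepsilon(k)}{M_0(k)}=1+Jm_1+\frac{\kappa_1\chi_1+\kappa_2\chi_2}{\chi_1-\chi_2}\Big(m_2-\frac{\kappa_1m_1}{\kappa_1+\kappa_2}\Big)k\coth k+\frac{m_3\,k\tanh k}{\kappa_1+\kappa_2}+O(\varepsilon^2). \tag{20}
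$$

*Unless $m_1=m_2=m_3=0$, the error is exactly of order $\varepsilon$, except at isolated wavenumbers. If $\kappa_1\ne\kappa_2$ and $\kappa^\perp$ stays between $\kappa_1$ and $\kappa_2$, the three numbers can all vanish only if the conductivity is anisotropic and $W$ takes negative values.*

*Proof.* We apply Lemma 3 with $\lambda=h=0$, keeping $J_\varepsilon=J(1-Jm_1)+O(\varepsilon^2)$ in $A$. Up to $O(\varepsilon^2)$, the determinant is that of the classical bulk equations with

$$
w(0)=[y]=0,\qquad [\theta]=m_1Q_-,\qquad [Q]=k^2m_3\theta_-,\qquad [\tau]=k^2M(\theta_+-m_2Q_-),
$$

where $\pm$ denotes the values at $z=0\pm$.

In each layer $(d^2/dz^2-k^2)^2w=0$. We normalize $y(0)=1$. Then $w$ is odd and independent of $\varepsilon$. A nonzero solution of this equation has at most three zeros, counted with multiplicity, so $w>0$ on $(0,1)$. Integration by parts gives $w''(0+)=-\int_0^1(w''-k^2w)^2dz$. Hence $[\tau]=2\eta_1w''(0+)$ is a fixed nonzero number.

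Put $\alpha=k\coth k$ and $j=\int_0^1w\,\sinh k(1-z)\,dz/\sinh k>0$. We multiply the heat equation by $\sinh k(1-|z|)/\sinh k$ and integrate over each layer:

$$
Q_-=\kappa_1\alpha\theta_-+J_\varepsilon j/\chi_1,\qquad Q_+=-\kappa_2\alpha\theta_++J_\varepsilon j/\chi_2 .
$$

At order zero this gives

$$
\theta^0=\frac{Jj\,(1/\chi_2-1/\chi_1)}{(\kappa_1+\kappa_2)\alpha}\ne0,\qquad \frac{Q^0}{\theta^0}=\alpha\,\frac{\kappa_1\chi_1+\kappa_2\chi_2}{\chi_1-\chi_2}.
$$

At the next order,

$$
\frac{\theta_+-m_2Q_-}{\theta^0}=1-Jm_1+\Big(\frac{\kappa_1m_1}{\kappa_1+\kappa_2}-m_2\Big)\frac{Q^0}{\theta^0}-\frac{k^2m_3}{(\kappa_1+\kappa_2)\alpha}+O(\varepsilon^2).
$$

The stress condition is linear in $M$, with a nonzero coefficient, and (20) follows. The functions $1$, $k\coth k$ and $k\tanh k$ are analytic and linearly independent, which proves the second claim.

For the last claim write $1/\kappa^\perp=1/\kappa_1+[1/\kappa]\tilde\Lambda$, with $0\le\tilde\Lambda\le1$, and suppose $m_1=0$. Then $\int(\tilde\Lambda-H)=0$. By strict convexity $\kappa^\perp\le\kappa_1+[\kappa]\tilde\Lambda$, with strict inequality on an interval. So $\kappa^\parallel=\kappa^\perp$ would give $m_3<0$. Next, $m_2=-[1/\kappa]\int W(1-\tilde\Lambda)$. If $W\ge0$ and $m_2=0$, then $\tilde\Lambda=1$ wherever $W>0$. In this case, for almost every $z$ with $\tilde\Lambda(z)<1$ we have $W(z)=0$ and hence $W(-z)=1$ and $\tilde\Lambda(-z)=1$. Thus $\tilde\Lambda(z)+\tilde\Lambda(-z)\ge1$, and the sum equals 2 near $z=0$. This contradicts $\int(\tilde\Lambda-H)=0$. $\square$

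**Nonlinear evolution.** We return to (1) and (7) and consider model 1. Its weak formulation uses the space $X_\varepsilon$ of pairs $(\tilde{\mathbf v},\tilde T)$ in $H^1$ that vanish on the walls and satisfy $\nabla\cdot\tilde{\mathbf v}=0$ and $\langle\tilde w\rangle=0$. Norms are now taken over one period of the strip. The symbol $\mathcal O$ includes the same bound for derivatives in $x$ and $t$. No smallness of $M$ or of the classical flow is assumed.

**Theorem 3.** *Let $(\mathbf v,p,T)$ solve the classical problem (11) and be smooth in each closed layer for $0\le t\le t_*$. There are explicit fields $\mathbf v_A=\mathbf v+\mathcal O$ and $T_A=T+\mathcal O$, and a number $a>0$, with the following property for small $\varepsilon$. Let $e=(\mathbf v_\varepsilon-\mathbf v_A,T_\varepsilon-T_A)$. For admissible initial data with $\|e(0)\|\le a$, model 1 has a unique weak solution $(\mathbf v_\varepsilon,T_\varepsilon)$ on $[0,t_*]$, and*

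$$
\sup_{t\le t_*}\|e(t)\|^2+\int_0^{t_*}\|\nabla e\|^2dt\le C\big(\|e(0)\|^2+\varepsilon^4\big). \tag{21}
$$

*In particular, if $\|e(0)\|=O(\varepsilon^2)$, then $\mathbf v_\varepsilon-\mathbf v$ and $T_\varepsilon-T$ are $O(\varepsilon^2)$ in $L^1$, and in $L^2$ outside the layer $|z|\le\varepsilon|\ln\varepsilon|$.*

Admissible means that $e(0)$ lies in the $L^2$ closure of $X_\varepsilon$.

*Proof.* We absorb gravity in the pressure and put

$$
D=\partial_t+\mathbf v\cdot\nabla,\quad \tau=\eta(u_z+w_x),\quad N=-p+2\eta w_z,\quad Q=\kappa T_z,\quad q=[N],\quad T^\circ=T|_{z=0}.
$$

By (11), the functions $Q$, $\tilde\tau=\tau-MHT^\circ_x$ and $\tilde N=N-qH$ are Lipschitz in $z$, and so are their derivatives in $x$ and $t$. The same holds for $D\mathbf v$ and $DT$, because $w=0$ at $z=0$. The classical equations read

$$
Q_z=cDT-\kappa T_{xx},\qquad \tilde\tau_z=\rho Du-N_x-4\eta u_{xx},\qquad \tilde N_z=\rho Dw-\tau_x . \tag{22}
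$$

We first correct the fluxes and then integrate them. Define

$$
\begin{aligned}
Q_A&=Q+\int^z\{(c^\parallel-c)DT-(\kappa^\parallel-\kappa)T_{xx}\},\\
T_A&=1+\int^zQ_A/\kappa^\perp+(z+d_1)\,a_0(x,t),\\
\tau_A&=\tilde\tau+M\int^zW'T_{A,x}+\int^z\{(\rho^\parallel-\rho)Du-4(\eta^\parallel-\eta)u_{xx}-(V-H)q_x\},\\
N_A&=\tilde N+qV+\int^z\{(\rho^\parallel-\rho)Dw-M(W-H)T^\circ_{xx}\},\\
u_1&=\int^z(\tau_A/\eta^\perp-w_x),
\end{aligned} \tag{23}
$$

where $a_0$ is chosen so that $T_A=0$ on the upper wall. Lemmas 1 and 2(a) give $Q_A=Q+\mathcal O$, $a_0=O(\varepsilon^2)$ and $T_A=T+\mathcal O$. Lemma 2(b), with $\Theta=T_x$, then gives $\tau_A=\tilde\tau+MWT^\circ_x+\mathcal O$. Also $N_A=\tilde N+qV+\mathcal O$. Finally,

$$
(u_1-u)_z=\Big(\frac1{\eta^\perp}-\frac1\eta\Big)\tilde\tau+M\Big(\frac W{\eta^\perp}-\frac H\eta\Big)T^\circ_x+\mathcal O,
$$

so that $u_1=u+\mathcal O$.

Let $\psi=\int^zu$ be the classical stream function. Its values at $z=0$ and $z=d_2$ do not depend on $x$. We set

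$$
\psi_A=\int^zu_1+(z+d_1)^2(a_1+a_2z+a_3z^2),
$$

with $a_i(x,t)$ determined by $\psi_A=\psi$ and $\psi_{A,z}=0$ on the upper wall, and by $\langle\psi_A\rangle=\psi|_{z=0}$. As $\varepsilon\to0$ this linear system tends to a Hermite interpolation problem, so it is uniformly invertible. Its right-hand sides are $O(\varepsilon^2)$, because $\int^z(u_1-u)=O(\varepsilon^2)$ and $\langle\psi\rangle=\psi|_{z=0}+O(\varepsilon^2)$. Hence $a_i=O(\varepsilon^2)$.

The field $\mathbf v_A=(\psi_{A,z},-\psi_{A,x})$ is solenoidal, vanishes on the walls and satisfies $\langle w_A\rangle=0$. Moreover $\mathbf v_A=\mathbf v+\mathcal O$, the gradients of $\mathbf v_A$ and $T_A$ are bounded, and

$$
\eta^\perp(u_{A,z}+w_{A,x})=\tau_A+O(\varepsilon^2),\qquad \kappa^\perp T_{A,z}=Q_A+O(\varepsilon^2). \tag{24}
$$

The $z$-derivatives of $\mathbf v_A-\mathbf v$ and $T_A-T$ are localized functions plus $\mathcal O$. In the convective terms they are multiplied by $w=O(|z|)$. With $D_A=\partial_t+\mathbf v_A\cdot\nabla$ we therefore have $D_A\mathbf v_A=D\mathbf v+\mathcal O$ and $D_AT_A=DT+\mathcal O$. Differentiating (23) and using (22), we find

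$$
\begin{aligned}
c^\parallel D_AT_A-\kappa^\parallel T_{A,xx}-Q_{A,z}&=\mathcal O,\\
\rho^\parallel D_Au_A-N_{A,x}-4\eta^\parallel u_{A,xx}-\tau_{A,z}+MW'T_{A,x}&=\mathcal O,\\
\rho^\parallel D_Aw_A-\tau_{A,x}-N_{A,z}+q\delta&=\mathcal O .
\end{aligned} \tag{25}
$$

We test (25) with $\Phi\in X_\varepsilon$. The terms in $N_A$ and $q$ drop out. A term of class $\mathcal O$ contributes at most $C\varepsilon^2\sup_z\|\Phi(\cdot,z)\|_{L^2_x}\le C\varepsilon^2\|\nabla\Phi\|$. Together with (24), this shows that $(\mathbf v_A,T_A)$ satisfies the weak form of model 1 up to a residual of size $C\varepsilon^2\|\nabla\Phi\|$.

Write $e=(\mathbf e,\vartheta)$. We test the equation for $e$ with $(\mathbf e,\Gamma\vartheta)$, where $\Gamma$ is a constant. By (19), the Marangoni term is at most $C|M|\|\nabla\vartheta\|\|\nabla\mathbf e\|$. It is absorbed by the dissipation when $\Gamma$ is large. The linear convective terms are at most $C\|e\|\|\nabla e\|$. The nonlinear ones are at most $C\|e\|_{L^4}^2\|\nabla e\|\le C\|e\|\|\nabla e\|^2$, by Ladyzhenskaya's inequality. For $\mathcal E=\iint(\rho^\parallel|\mathbf e|^2+\Gamma c^\parallel\vartheta^2)$ we obtain, with some $\beta>0$,

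$$
\frac{d\mathcal E}{dt}+\big(\beta-C\|e\|\big)\|\nabla e\|^2\le C\mathcal E+C\varepsilon^4 .
$$

Gronwall's inequality and a continuity argument give (21) when $a$ and $\varepsilon$ are small.

The same estimate holds for Galerkin approximations of $e$. At fixed $\varepsilon$ the coefficients are smooth, so the convective terms can be integrated by parts. The passage to the limit, the energy identity and uniqueness then follow as for the 2D Navier–Stokes equations [Temam, 1977]. $\square$

**Saturation.** The constant in (21) may grow with $t_*$. We show finally that the error does not grow if the flow settles into stable rolls. To exclude their neutral translation we consider mirror-symmetric flows, with $u$ odd and $w,T$ even in $x$. The construction (23) preserves this symmetry.

**Theorem 4.** *Let the classical solution be mirror-symmetric, with all derivatives bounded in each layer for $t\ge0$, and let it converge to a steady state $U_\infty$. Suppose that, for some $\mu>0$, the mirror-symmetric solutions of the classical equations linearized at $U_\infty$ satisfy $\|\hat e(t)\|\le C\exp(-\mu t)\|\hat e(0)\|$. Then for small $\varepsilon$, and for mirror-symmetric admissible data with $\|e(0)\|$ small, model 1 has a global solution and*

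$$
\sup_{t\ge0}\|e(t)\|\le C\big(\|e(0)\|+\varepsilon^2\big).
$$

*Proof.* Estimate (21) holds on every interval $[t,t+t_0]$, with constants depending only on $t_0$. It therefore suffices to find $t_0,t_1,r,R$ such that, for small $\varepsilon$ and $t\ge t_1$,

$$
R\varepsilon^2\le\|e(t)\|\le r\quad\Longrightarrow\quad\|e(t+t_0)\|\le\tfrac12\|e(t)\| . \tag{26}
$$

Indeed, the norms at the times $t_1+nt_0$ then satisfy $r_{n+1}\le\max(r_n/2,\,C\varepsilon^2)$, and (21) covers all other times.

Fix $t_0>1$ and suppose that no choice of $t_1,r,R$ gives (26). Then there are $\varepsilon_n\to0$, $t_n\to\infty$ and errors $e_n$ such that $r_n=\|e_n(t_n)\|\to0$, $\varepsilon_n^2/r_n\to0$ and $\|e_n(t_n+t_0)\|>r_n/2$. By (21), the functions $\hat e_n(t)=e_n(t_n+t)/r_n$ are bounded in $L^\infty(0,t_0;L^2)\cap L^2(0,t_0;H^1)$. A subsequence has a weak limit $\hat e$, whose vertical velocity vanishes at $z=0$.

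Take a classical test pair $\Phi$ that is smooth in $x$; such pairs are dense. Its stream function $\tilde\psi$ is constant on $z=0$. Subtract from it $(\langle\tilde\psi\rangle-\tilde\psi|_{z=0})\,\pi/\langle\pi\rangle$, where $\pi=(z+d_1)^2(z-d_2)^2$. This gives $\Phi_n\in X_{\varepsilon_n}$ with $\Phi_n\to\Phi$ in $H^1$.

We test the equation for $\hat e_n$ with $\Phi_n$ and write the Marangoni term in the form (19). The residual and the quadratic terms tend to zero. The coefficients converge boundedly and almost everywhere to the step functions. In the same sense $(\mathbf v_A,T_A)(t_n+t)$ and its gradient converge to $U_\infty$ and its gradient. Hence $\hat e$ solves the linearized classical problem.

The tested equation also shows that the products of $\hat e_n(t)$ with $\Phi_n$, weighted by $\rho^\parallel$ and $c^\parallel$, are equicontinuous in $t$. Thus $\hat e_n(t)$ converges weakly in $L^2$ to $\hat e(t)$ for every $t$, and $\|\hat e(0)\|\le1$. Combined with the bound in $L^2(H^1)$ and the compact embedding of $H^1$ in $L^2$, this gives strong convergence in $L^2(0,t_0;L^2)$. Therefore

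$$
\lim_n\int_{t_0-1}^{t_0}\|\hat e_n\|^2dt\le C\exp(-2\mu t_0).
$$

Applying (21) on intervals of length at most one, we get $\limsup\|\hat e_n(t_0)\|\le C\exp(-\mu t_0)$, with $C$ independent of $t_0$. For large $t_0$ this contradicts $\|\hat e_n(t_0)\|>1/2$. $\square$

## 5. Conclusions

We have given a phase-field model of two-layer Marangoni convection that agrees with the classical theory up to $O(\varepsilon^2)$, for any pair of fluids. This is proved for growth rates and thresholds with a rigid or deformable interface. It is also proved for smooth nonlinear flows with a rigid interface, including their saturation in stable rolls. Formula (20) shows that a scalar conductivity lying between the bulk values, or a nonnegative weight for the Marangoni stress combined with such a normal conductivity, leaves an error of first order.

The results concern the equations of Section 2 and do not establish convergence of the Cahn–Hilliard model of Borcia *et al.* [2004]. Our equations are not derived from a free energy, and (5) does not conserve the volume of each fluid exactly. For model 2 the threshold is controlled on compact ranges of wavenumbers, and its nonlinear evolution is not treated. A second-order estimate for deflections of finite amplitude remains open.

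## References

Abels, H., Fischer, J. & Moser, M. [2024] "Approximation of classical two-phase flows of viscous incompressible fluids by a Navier–Stokes/Allen–Cahn system", *Arch. Ration. Mech. Anal.* **248**, 77.

Abels, H., Marveggio, A. & Poiatti, A. [2025] "Well-posedness and sharp interface limit of a non-isothermal Navier–Stokes/Allen–Cahn model", arXiv:2511.11892.

Abels, H., Fei, M., Liu, Y. & Moser, M. [2026] "Higher order convergence for the sharp interface limit of 3D Navier–Stokes/Allen–Cahn systems", arXiv:2606.30532.

Almgren, R. F. [1999] "Second-order phase field asymptotics for unequal conductivities", *SIAM J. Appl. Math.* **59**, 2086–2107.

Backus, G. E. [1962] "Long-wave elastic anisotropy produced by horizontal layering", *J. Geophys. Res.* **67**, 4427–4440.

Beyer, R. P. & LeVeque, R. J. [1992] "Analysis of a one-dimensional model for the immersed boundary method", *SIAM J. Numer. Anal.* **29**, 332–364.

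Biben, T. & Misbah, C. [2003] "Tumbling of vesicles under shear flow within an advected-field approach", *Phys. Rev. E* **67**, 031908.

Borcia, R. & Bestehorn, M. [2003] "Phase-field model for Marangoni convection in liquid-gas systems with a deformable interface", *Phys. Rev. E* **67**, 066307.

Borcia, R., Merkt, D. & Bestehorn, M. [2004] "A phase-field description of surface-tension-driven instability", arXiv:nlin/0401018.

Chen, L. & Wu, H. [2026] "Global weak solutions of a Navier–Stokes–Cahn–Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects", *Adv. Differential Equations* **31**, 989–1046.

Coward, A. V., Renardy, Y. Y., Renardy, M. & Richards, J. R. [1997] "Temporal evolution of periodic disturbances in two-layer Couette flow", *J. Comput. Phys.* **132**, 346–361.

Engel, A. & Swift, J. B. [2000] "Planform selection in two-layer Bénard–Marangoni convection", *Phys. Rev. E* **62**, 6540–6553.

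Folch, R., Casademunt, J., Hernández-Machado, A. & Ramírez-Piscina, L. [1999] "Phase-field model for Hele-Shaw flows with arbitrary viscosity contrast. I", *Phys. Rev. E* **60**, 1724–1733.

Guo, Z. & Lin, P. [2015] "A thermodynamically consistent phase-field model for two-phase flows with thermocapillary effects", *J. Fluid Mech.* **766**, 226–271.

Karma, A. & Rappel, W.-J. [1996] "Phase-field method for computationally efficient modeling of solidification with arbitrary interface kinetics", *Phys. Rev. E* **53**, R3017–R3020.

Lafaurie, B., Nardone, C., Scardovelli, R., Zaleski, S. & Zanetti, G. [1994] "Modelling merging and fragmentation in multiphase flows with SURFER", *J. Comput. Phys.* **113**, 134–147.

Luong, T., Mengesha, T., Wise, S. M. & Wong, M. H. [2024] "A diffuse domain approximation with transmission-type boundary conditions I", arXiv:2412.07007.

Mishra, S. & Diwakar, S. V. [2025] "Onset of thermo-convective instabilities in two-layer binary fluid systems", arXiv:2504.08241.

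Nicoli, M., Plapp, M. & Henry, H. [2011] "Tensorial mobilities for accurate solution of transport problems in models with diffuse interfaces", *Phys. Rev. E* **84**, 046707.

Sha, K., Wang, X. & Wu, H. [2026] "Asymptotic long-time behavior of Darcy–Boussinesq convection in layered porous media with narrow transition zones", arXiv:2603.01362.

Smith, K. A. [1966] "On convective instability induced by surface-tension gradients", *J. Fluid Mech.* **24**, 401–414.

Temam, R. [1977] *Navier–Stokes Equations: Theory and Numerical Analysis* (North-Holland, Amsterdam) Chap. III.
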